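\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\und}{\underline}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{$q$-Chaos uniformly in $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

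\begin{abstract}
We estimate the $L_p$ norm ($1\le p<\infty$) of a homogeneous polynomial in generalized $q$-gaussian variables with operator coefficients, from both sides, with constants independent of $q\in[-1,1]$. This unifies the estimates of Junge and Lee for $|q|<1$, which degenerate as $|q|\to1$, with their separate estimates for $q=\pm1$. For even $p$ we find the best constant in the upper estimate, for every degree $d$ and every $q$. For all $p\ge2$ we determine the $d$-th root of this constant up to an absolute factor.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-gaussian variables of Bo\.zejko and Speicher (\cite{BS}) form a continuous path from fermions ($q=-1$) through free semicircular variables ($q=0$) to classical gaussians ($q=1$). Linear forms with operator coefficients are described along the whole path by the row and column norms of the noncommutative Khintchine inequality (\cite{LPP, Bu1, Bu2, JPX}). In higher degree the known descriptions break at the endpoints. The purpose of this paper is to remove that break.

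Let $g_i=\lambda_i\ell(e_i)+\mu_i\ell(e_{-i})^*$ be generalized $q$-gaussian variables, and let $D$ be the density of the vacuum state. For a von Neumann algebra $\M$ and a finite family $\bx=(x_{\und i})\subseteq L_p(\M)$ consider
\begin{equation}\label{poly}
x=\sum_{\und i=(i_1,\dots,i_d)}x_{\und i}\otimes D^{\frac1{2p}}g_{i_1}\cdots g_{i_d}D^{\frac1{2p}}.
\end{equation}
Cut $\und i$ into a row index $\und a$ of length $k$ and a column index $\und b$ of length $d-k$. With $\lambda_{\und a}=\lambda_{a_1}\cdots\lambda_{a_k}$ and $\frac1p+\frac1{p'}=1$, put
$$\RC_p^k(\bx)=\Big\|\Big[\lambda_{\und a}^{1/p'}\mu_{\und a}^{1/p}\;x_{\und a\und b}\;\lambda_{\und b}^{1/p}\mu_{\und b}^{1/p'}\Big]_{\und a,\und b}\Big\|_p .$$
Let $P_d$ be the $q$-symmetrization operator, acting on the indices. For $|q|<1$ and coefficients supported on distinct indices, Junge and Lee (\cite{JL}) proved that $\|x\|_p$ is equivalent to $\max_k\RC_p^k(P_d\bx)$ if $p\ge2$, and to $\inf\{\sum_k\RC_p^k(\bx^k):\bx=\sum_k\bx^k\}$ if $p\le2$. Their constants depend on $d$ and $q$, and they treat $q=\pm1$ by another method and with other formulae.

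The dependence on $q$ cannot be removed from these statements. For unit weights we have $\|g_1g_2-g_2g_1\|_2=\sqrt{2(1-q)}$, whereas the two expressions above are of order $1-q$ and $1$. We therefore change the norms. Write $[n]=1+|q|+\dots+|q|^{n-1}$, and let $[n]!$ and $\qb nk$ be the corresponding factorials and binomial coefficients. Note that these always involve $|q|$. We set
\begin{equation}\label{norms}
\begin{split}
\|x\|_{\J_p}&=\max_{0\le k\le d}\qb dk^{-\frac12}\RC_p^k\big((P_k\otimes P_{d-k})^{-\frac12}P_d\,\bx\big),\\
\|x\|_{\K_p}&=\inf\Big\{\sum_{k=0}^d\qb dk^{\frac12}\RC_p^k\big((P_k\otimes P_{d-k})^{\frac12}\bx^k\big):P_d\,\bx=P_d\sum_k\bx^k\Big\}.
\end{split}
\end{equation}
For $q=\pm1$ the inverse is taken on the range. Repeated indices are allowed. In section \ref{sub-norms} we extend \eqref{norms} to all homogeneous Wick polynomials in the $g_i$ and the $g_i^*$. Those of the form \eqref{poly} will be called \emph{analytic}.

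Let $h_d$ be the $|q|$-Hermite polynomial of degree $d$ in one $|q|$-gaussian variable, normalized by $\|h_d\|_2=1$.

\begin{thm}\label{main}
Let $-1\le q\le1$, and let $x$ be a homogeneous Wick polynomial of degree $d\ge1$ with coefficients in $L_p(\M)$.
\begin{enumerate}
\item[i)] If $2\le p<\infty$ and $m=\lceil p/2\rceil$, then
$$(d+2)^{\frac1p-\frac12}\|x\|_{\J_p}\le\|x\|_p\le(md+2)^{\frac2p-\frac1m}\,\|h_d\|_{2m}\,\|x\|_{\J_p}.$$
The constant on the right is at most $\sqrt{2d+2}\,(p+1)^{d/2}$. If $p=\infty$ and $|q|<1$, then $\|x\|_{\J_\infty}\le\|x\|_\infty\le\|h_d\|_\infty\|x\|_{\J_\infty}$.
\item[ii)] If $1\le p\le2$, then for an absolute constant $C$
$$C^{-d}\|x\|_{\K_p}\le\|x\|_p\le(d+2)^{\frac1p-\frac12}\|x\|_{\K_p}.$$
\end{enumerate}
Moreover, for $1<p<\infty$ the Wick polynomials of degree $d$ are completely complemented in $L_p$, with a constant depending only on $p$ and $d$.
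\end{thm}

For example, let $d=2$ and $2\le p<\infty$, and let $\bx^s$, $\bx^a$ be the symmetric and antisymmetric parts of $\bx$. Uniformly in $q$, the norm $\|x\|_p$ is equivalent to
$$\max_{k=0,2}\RC^k_p\big(\sqrt{1+q}\,\bx^s+\sqrt{1-q}\,\bx^a\big)+\RC^1_p\big((1+q)\bx^s+(1-q)\bx^a\big).$$
For fixed $|q|<1$ the $P_k$ are invertible, and dropping the square roots in \eqref{norms} gives back the formulae of \cite{JL}. For $q=\pm1$ and (anti)symmetric coefficients we have $\|x\|_{\J_p}=\sqrt{d!}\max_k\RC^k_p(\bx)$. This is their endpoint formula, since by symmetry its $2^d$ terms reduce to these $d+1$.

The binomial weights in \eqref{norms} are chosen so that the best constants can be computed. Let $B_p(d,q)$ be the least constant in $\|x\|_p\le B\|x\|_{\J_p}$, for all $\M$, all weights and any number of variables. Let $B_p^+(d,q)$ be the same for analytic polynomials. Let $c=\ell(e_1)+\ell(e_{-1})^*$ be a circular variable with parameter $|q|$.

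\begin{thm}\label{best}
Let $-1\le q\le1$ and $d\ge1$.
\begin{enumerate}
\item[i)] If $p$ is an even integer, then
$$B_p(d,q)=\|h_d\|_p\quad\text{and}\quad B_p^+(d,q)=\|c^d\|_p/\|c^d\|_2 .$$
\item[ii)] For all $2\le p<\infty$, and for $p=\infty$ if $|q|<1$, we have with absolute constants
$$B_p(d,q)^{2/d}\sim B_p^+(d,q)^{2/d}\sim1+\min\Big\{p,\frac1{d(1-|q|)}\Big\}.$$
\end{enumerate}
\end{thm}

The extremal examples have no repeated indices, so the results on $B_p^+$ are also sharp for the polynomials considered in \cite{JL}. Theorem \ref{main} does not extend to $p<1$ (Remark \ref{rem-range}). We do not determine $B_p$ exactly when $p$ is not an even integer, nor the best constants in the other inequalities of Theorem \ref{main}.

Let us describe the closest earlier results. In degree one the best constants for even $p$ are due to Buchholz (\cite{Bu1, Bu2}). For $q=1$ and scalar coefficients, the extremality of Hermite polynomials for even $p$ is in Janson's book (\cite[Corollary 7.36]{Ja}). For $q=0$, even $p$ and a tracial state, de la Salle (\cite{dlS}) bounds each noncrossing term of the moment expansion, and our upper bounds in that case are implicit in his work. For $p=\infty$ and fixed $|q|<1$, the norm $\J_\infty$ is, up to the weights, the one in Nou's inequality (\cite{Nou}). Kemp and Miyagawa (\cite{KM}) obtained the sharp growth in $d$ of the operator norm of scalar analytic polynomials. In the last two results the constants depend on $q$. For $q=1$ the classical method is to iterate the Khintchine inequality (\cite{HP}, see also \cite{BLNH}).

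Our main tool is a H\"older inequality with constant one for the partial transpose of a product (Lemma \ref{holder}). Its exponents match the modular weights. It lets us compare each term in the expansion of $\cdots xx^*x$ with the same term for one variable, without ever estimating $P_n^{-1}$. The lower estimate for $p\ge2$ rests on an inversion formula of Avsec and Wasilewski (\cite{Av, Wa}). For $p\le2$ we use a central limit procedure, an idea taken from Speicher (\cite{Sp}) and from the treatment of $q=\pm1$ in \cite{JL}.

Section \ref{sec-prelim} contains the preliminaries. Sections \ref{sec-large} and \ref{sec-small} treat $p\ge2$ and $p\le2$, and section \ref{sec-best} completes the proof of Theorem \ref{best}. For noncommutative $L_p$ spaces and their interpolation we refer to \cite{PX, Ko}.

\section{Preliminaries and Notations}\label{sec-prelim}

\subsection{The Fock space}
Let $\Hi$ be a Hilbert space with a finite orthonormal basis $(e_{\pm i})$. Inner products are linear in the second variable, and $0^0=1$. On $\Hi^{\otimes n}$ let $P_n=\sum_{\pi\in S_n}q^{i(\pi)}\pi$, where $i(\pi)$ counts inversions. Let $H_n$ be $\Hi^{\otimes n}$ with the form $\la\xi,P_n\eta\ra$, divided by the null vectors if $q=\pm1$. The Fock space is $\bigoplus_nH_n$, with vacuum $\Om$ and projections $\Pi_n$ onto $H_n$. We write $\ell(\xi)$ for tensoring by $\xi$ on the left, so that $\ell(h)^*\ell(h')-q\ell(h')\ell(h)^*=\la h,h'\ra$ for $h,h'\in\Hi$.

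For a tuple $\bn=(n_1,\dots,n_a)$ of nonnegative integers with sum $|\bn|$, put $H_\bn=H_{n_1}\otimes\dots\otimes H_{n_a}$ and let $R_\bn:H_\bn\to H_{|\bn|}$ be the concatenation. We omit the subscript when it is clear. It is standard (see \cite{Nou, Wa}) that
\begin{equation}\label{split}
R_{k,l}^*(v_1\otimes\dots\otimes v_{k+l})=\sum_{|I|=k}q^{i(I)}\,v_I\otimes v_{I^c}.
\end{equation}
Here $v_I$ is the subword indexed by $I$, and $i(I)$ counts the pairs $a<b$ with $a\notin I$, $b\in I$. For $\bk+\bl=\bn$ let $T_{\bk,\bl}=\bigotimes_iR^*_{k_i,l_i}:H_\bn\to H_\bk\otimes H_\bl$. Then
\begin{equation}\label{Rnorm}
\|R_\bn\|\le b(\bn):=\Big(\frac{[|\bn|]!}{[n_1]!\cdots[n_a]!}\Big)^{\frac12},\qquad \|T_{\bk,\bl}\|\le b(\bk;\bl):=\prod_ib(k_i,l_i).
\end{equation}
Indeed (compare \cite{Bo}), the positive operator $R^*_{k,l}R_{k,l}$ is induced by the combination of permutations in \eqref{split}. Its eigenvalues are therefore at most $\sum_I|q|^{i(I)}=b(k,l)^2$, and the general case follows by iteration. Sorting the sets $I$ by the number of their points in each block, we also get
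\begin{equation}\label{bialg}
R^*_{k,l}R_\bn=\sum_{\bk+\bl=\bn,\ |\bk|=k}q^{\iota(\bk,\bl)}(R_\bk\otimes R_\bl)T_{\bk,\bl},\qquad\iota(\bk,\bl)=\sum_{i<j}l_ik_j .
\end{equation}

\subsection{The Wick product and the modular operator}
Fix weights $\lambda_i,\mu_i>0$. Let $S$ be the antilinear involution of $\Hi$ with $S(\lambda_ie_i)=\mu_ie_{-i}$, and let $\Delta e_{\pm i}=(\mu_i/\lambda_i)^{\pm2}e_{\pm i}$. On $H_n$ both act letter by letter, and $S$ also reverses the word. On $H_\bn$ they act on each factor separately. Then $S\Delta=\Delta^{-1}S$, the map $J=\Delta^{1/2}S$ is an antiunitary involution, and $\Delta$ commutes with the maps $R$ and $T$.

Let $\Gamma$ be the von Neumann algebra generated by the $g_i$, with vacuum state $\phi$ and density $D$. For $\xi\in H_n$ the Wick product $W(\xi)$ is the unique polynomial in the $g_i,g_i^*$ with $W(\xi)\Om=\xi$. If $R^*_{k,n-k}\xi=\sum\xi'_k\otimes\xi''_k$, then (\cite{BKS, Hi, JL})
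\begin{equation}\label{wick}
W(\xi)=\sum_{k=0}^n\sum\ell(\xi_k')\ell(S\xi_k'')^*,\quad W(\xi)^*=W(S\xi),\quad D^aW(\xi)=W(\Delta^a\xi)D^a .
\end{equation}
For $q=1$ polynomials are unbounded. However, $W(\xi)D^{1/p}\in L_p(\Gamma)$ for $p<\infty$, and the same algebraic rules hold (\cite{Ju, JL}).

\subsection{The $\J$- and $\K$-norms}\label{sub-norms}
A Wick polynomial of degree $d$ is an element $x=W(\xi)D^{1/p}$ of $L_p(\M\bar\otimes\Gamma)$ with $\xi\in L_p(\M)\otimes H_d$. To a tensor $\theta=\sum u\otimes\theta'\otimes\theta''\in L_p(\M)\otimes H_\bk\otimes H_\bl$ we associate the matrix
$$\Op(\theta)=\sum u\otimes|\theta'\ra\la S\theta''|\in L_p(\M)\otimes B(H_\bl,H_\bk).$$
Note that $\Op(\Delta^a\theta)=\Delta^a\Op(\theta)\Delta^{-a}$. Matrix factors carry their usual trace. For $\eta\in L_p(\M)\otimes H_\bn$ put
$$[\eta]_{\bk,\bl}=\Op(T_{\bk,\bl}\eta),\qquad\|\eta\|_{(p)}=\max_{\bk+\bl=\bn}b(\bk;\bl)^{-1}\big\|[\eta]_{\bk,\bl}\Delta^{1/p}\big\|_p .$$
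For $x=W(\xi)D^{1/p}$ of degree $d$ we define $\|x\|_{\J_p}=\|\xi\|_{(p)}$ and
$$\|x\|_{\K_p}=\inf\Big\{\sum_{k=0}^db(k,d-k)\big\|\Op(\theta_k)\Delta^{1/p}\big\|_p:\ \xi=\sum_{k=0}^dR_{k,d-k}\theta_k\Big\}.$$
By \eqref{wick} we have $[\xi]_{k,d-k}=\Pi_kW(\xi)\Pi_{d-k}$, and consequently $\|x^*\|_{\J_p}=\|x\|_{\J_p}$.

For the polynomial \eqref{poly} we have $\xi=\sum x_{\und i}\otimes\lambda_{\und i}\Delta^{1/2p}e_{\und i}$. The map $P_k^{1/2}:H_k\to\Hi^{\otimes k}$ is isometric, and $(P_k\otimes P_{d-k})R^*_{k,d-k}=P_d$. Hence the definitions agree with \eqref{norms}. Here the $\theta_k$ may be taken in the span of the words in the $e_i$, $i>0$, because projecting onto this span only compresses $\Op(\theta_k)\Delta^{1/p}$.

For $p<\infty$ we may and do assume that \emph{$\M$ has a faithful normal finite trace and that all coefficients belong to $\M$}. Indeed, finitely many elements of $L_p(\M)$ live in a $\sigma$-finite corner. By Haagerup's reduction theorem (\cite{HJX}), this corner embeds with a conditional expectation in an algebra $\mathcal R$ having increasing finite subalgebras $\mathcal R_n$, also with expectations, such that $\bigcup_nL_p(\mathcal R_n)$ is dense in $L_p(\mathcal R)$. All our norms are continuous in the coefficients and are preserved by such embeddings.

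Since $J$ is antiunitary, we have
\begin{equation}\label{pairing}
\tr\big((\Op(\theta')\Delta^{1/p'})^*\Op(\theta)\Delta^{1/p}\big)=\la\theta',\theta\ra .
\end{equation}
Also $\tr(z^*x)=\la\zeta,\xi\ra$ for $z=W(\zeta)D^{1/p'}$. By the Hahn--Banach theorem,
\begin{equation}\label{dual}
\|x\|_{\K_p}=\sup\{|\tr(z^*x)|:\|z\|_{\J_{p'}}\le1\}\qquad(1\le p\le2).
\end{equation}
By \eqref{Rnorm}, \eqref{pairing} and \eqref{dual}, we have $\|x\|_{\J_2}=\|x\|_2=\|x\|_{\K_2}$.

\section{The case $2\le p\le\infty$}\label{sec-large}

\subsection{The lower bound}
For $y\in\M\bar\otimes\Gamma$ put $\xi_N=\Pi_Ny\Om\in\M\otimes H_N$. Then
\begin{equation}\label{block}
\Pi_ky\Pi_l=\sum_{i\le\min(k,l)}R_{k-i,i}\big([\xi_{k+l-2i}]_{k-i,l-i}\otimes1_{H_i}\big)R^*_{l-i,i}.
\end{equation}
For polynomials this is \eqref{wick}. It holds in general because the left side depends only on $\xi_0,\dots,\xi_{k+l}$, by the identity $\la\eta,y\zeta\ra=\phi(W(\Delta^{-1}\zeta)W(\eta)^*y)$. Define $Q_N(yD^{1/p})=W(\xi_N)D^{1/p}$. The coefficients of $\xi_N$ are obtained by pairing with elements of $L_{p'}(\Gamma)$, so $Q_N$ extends to a projection on $L_p$ for $1<p<\infty$.

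\begin{prop}\label{lower}
For $2\le t\le\infty$, $n\ge0$ and $y\in\M\bar\otimes\Gamma$ we have
\begin{equation}\label{low1}
\Big(\sum_{N\le n}\|\xi_N\|_{(t)}^t\Big)^{\frac1t}\le(n+2)^{\frac12-\frac1t}\|yD^{1/t}\|_t .
\end{equation}
For $1\le r\le2$ and Wick polynomials $x_N\in L_r$ of degree $N$ we have
\begin{equation}\label{low2}
\Big\|\sum_{N\le n}x_N\Big\|_r\le(n+2)^{\frac1r-\frac12}\Big(\sum_{N\le n}\|x_N\|_{\K_r}^r\Big)^{\frac1r}.
\end{equation}
\end{prop}

\begin{proof}
Let $U_j$ be the unitary on $H_j$ which reverses words, and let $N=k+l$. We use the formula of \cite{Av, Wa} in the following dual form:
\begin{equation}\label{inv}
[\xi_N]_{k,l}=\sum_{j\le\min(k,l)}(-1)^jq^{\binom j2}R_{k-j,j}\big(\Pi_{k-j}y\Pi_{l-j}\otimes U_j\big)R^*_{l-j,j}.
\end{equation}
Here is the argument. After inserting \eqref{block} on the right, it suffices to show that
$$\sum_{i+j=a}(-1)^jq^{\binom j2}R_{i,j}(1\otimes U_j)R_{i,j}^*=0\quad\text{on }H_a,\quad a\ge1 .$$
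By \eqref{split} this operator sends $v_1\otimes\dots\otimes v_a$ to a combination of the words $v_I\otimes U_jv_{I^c}$. The sign is $(-1)^{|I^c|}$, and the exponent of $q$ is the number of inversions of the word. Moving $a$ from $I$ to $I^c$ preserves the word and changes the sign, so the terms cancel in pairs.

Let $k,l\ge1$. The rule $\qb lj=\qb{l-1}{j-1}+|q|^j\qb{l-1}j$ and the $q$-Vandermonde identity give
$$\sum_j|q|^{j(j-1)}\qb kj\qb lj=\qb{N-1}{k-1}+\qb{N-1}k\le2\qb Nk .$$
There are at most $N/2+1$ terms in \eqref{inv}. Thus \eqref{Rnorm} and the Cauchy--Schwarz inequality yield
$$\|[\xi_N]_{k,l}\|_\infty\le\sqrt{N+2}\;b(k,l)\|y\|_\infty .$$
This is also clear when $k=0$ or $l=0$.

Now fix a splitting $N=k_N+l_N$ for each $N\le n$, and consider the block diagonal matrix $\Phi(y)=\bigoplus_Nb(k_N,l_N)^{-1}[\xi_N]_{k_N,l_N}$. We have just shown that $\|\Phi(y)\|_\infty\le\sqrt{n+2}\,\|y\|_\infty$. By \eqref{Rnorm} and \eqref{pairing}, $\|\Phi(y)\Delta^{1/2}\|_2\le\|yD^{1/2}\|_2$. By Kosaki's theorem (\cite{Ko}) the norms $\|yD^{1/t}\|_t$ form an isometric complex interpolation scale, and the same is true with $\Delta$ in place of $D$. Interpolating and then maximizing over the splittings gives \eqref{low1}. Finally, \eqref{low2} follows by pairing with $yD^{1/r'}$ and using \eqref{dual}.
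\end{proof}

\subsection{Contractions}
We begin with the H\"older inequality announced in the introduction.

\begin{lem}\label{holder}
Let $r\ge2$ and $s,t<\infty$ be positive numbers with $\frac1r=\frac1s+\frac1t$. Let $(X_\alpha)$, $(Y_\beta)$ be finite families in a von Neumann algebra with a faithful normal finite trace, and let $a_\alpha,\tilde a_\beta>0$. Suppose that
\begin{align*}
\Big\|\sum X_\alpha\otimes e_{1\alpha}\Big\|_s&\le1,&\Big\|\sum a_\alpha^{\frac12-\frac1s}X_\alpha\otimes e_{\alpha1}\Big\|_s&\le1,\\
\Big\|\sum Y_\beta\otimes e_{\beta1}\Big\|_t&\le1,&\Big\|\sum\tilde a_\beta^{\frac12-\frac1t}Y_\beta\otimes e_{1\beta}\Big\|_t&\le1.
\end{align*}
Then $\big\|\sum_{\alpha,\beta}a_\alpha^{1/t}\tilde a_\beta^{1/s}X_\alpha Y_\beta\otimes e_{\beta\alpha}\big\|_r\le1$.
\end{lem}

\begin{proof}
By homogeneity we may assume that the hypotheses are strict. Choose positive invertible $\rho,\sigma$ with
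$$\rho^2\ge\sum X_\alpha X_\alpha^*,\qquad\sigma^2\ge\sum Y_\beta^*Y_\beta,\qquad\|\rho\|_s\le1,\qquad\|\sigma\|_t\le1 .$$
The analytic function
$$w\mapsto\sum a_\alpha^{(1-w)(\frac12-\frac1s)}\rho^{w(\frac s2-1)}X_\alpha\otimes e_{\alpha1}$$
has $L_s$ norm at most $1$ on $\operatorname{Re}w=0$. On $\operatorname{Re}w=1$ the square of its $L_2$ norm is at most $\tr\rho^s\le1$. The three lines theorem at $w=\frac{r-2}{s-2}$ gives the first of the inequalities
\begin{equation}\label{aux}
\Big\|\sum a_\alpha^{\frac r{2t}}\rho^{\frac r2-1}X_\alpha\otimes e_{\alpha1}\Big\|_{\frac{2s}r}\le1,\qquad\Big\|\sum\tilde a_\beta^{\frac r{2s}}Y_\beta\sigma^{\frac r2-1}\otimes e_{1\beta}\Big\|_{\frac{2t}r}\le1 .
\end{equation}
The second follows in the same way from the family $(Y_\beta^*)$. Now consider
$$Z(w)=\sum_{\alpha,\beta}a_\alpha^{\frac{wr}{2t}}\tilde a_\beta^{\frac{wr}{2s}}\,\rho^{\frac{wr}2-1}X_\alpha Y_\beta\,\sigma^{\frac{wr}2-1}\otimes e_{\beta\alpha}.$$
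The imaginary part of $w$ only contributes unitary factors on the left and on the right. The matrix $Z(0)$ can be identified with the product of the contractions $\sum\rho^{-1}X_\alpha\otimes1\otimes e_{1\alpha}$ and $\sum Y_\beta\sigma^{-1}\otimes e_{\beta1}\otimes1$, so $\|Z(0)\|_\infty\le1$. The $L_2$ norm of $Z(1)$ does not change if we replace $e_{\beta\alpha}$ by $e_{\alpha\beta}$. It then becomes the product of the column and the row in \eqref{aux}, so $\|Z(1)\|_2\le1$. The three lines theorem gives $\|Z(2/r)\|_r\le1$, as required.
\end{proof}

Let $\xi\in\M\otimes H_d$, $\eta\in\M\otimes H_\bn$ and $\bj\le\bn$ with $j=|\bj|\le d$. Write $R^*_{d-j,j}\xi=\sum u\otimes\xi'\otimes\xi''$ and $T_{\bj,\bn-\bj}\eta=\sum v\otimes\eta'\otimes\eta''$. We define the contraction
$$\xi\frown_\bj\eta=\sum\la S\xi'',R_\bj\eta'\ra\,uv\otimes\xi'\otimes\eta''\in\M\otimes H_{(d-j,\bn-\bj)} .$$
Evaluating at $\Om$ and using \eqref{wick} and \eqref{bialg}, we get
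\begin{equation}\label{product}
W(\xi)W(R\eta)=\sum_\bj q^{\iota(\bj,\bn-\bj)}W\big(R(\xi\frown_\bj\eta)\big).
\end{equation}
Put $\kappa(\bn,\bj)=b(d-j,j)\,b(\bj)\,b(\bj;\bn-\bj)$.

\begin{prop}\label{contr}
Let $2\le s,t<\infty$ and $\frac1r=\frac1s+\frac1t$. Suppose that $\|\xi\|_{(s)}\le1$ and $\|\eta\|_{(t)}\le1$, and let $\zeta=\xi\frown_\bj\Delta^{1/s}\eta$.
\begin{enumerate}
\item[i)] If $r\ge2$, then $\|\zeta\|_{(r)}\le\kappa(\bn,\bj)$.
\item[ii)] If $r\le2$, then $\|W(R\zeta)D^{1/r}\|_{\K_r}\le\kappa(\bn,\bj)\,b(d-j,\bn-\bj)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi_0=\Delta^{-1/s}\xi$. Then $\zeta=\Delta^{1/s}(\xi_0\frown_\bj\eta)$, and for all splittings
\begin{equation}\label{cov}
[\zeta]\Delta^{1/r}=\Delta^{1/s}[\xi_0\frown_\bj\eta]\Delta^{1/t},\qquad[\xi]\Delta^{1/s}=\Delta^{1/s}[\xi_0].
\end{equation}

i) Fix splittings $d-j=k_0+l_0$ and $\bn-\bj=\bk+\bl$. We split each of $\xi_0$ and $\eta$ in three parts by applying the maps $R^*$ and $T$ twice. The order is irrelevant, because concatenation is associative. This gives
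\begin{align*}
\sum u\otimes\xi_1\otimes\xi_2\otimes\xi_3&\in\M\otimes H_{k_0}\otimes H_{l_0}\otimes H_j,\\
\sum v\otimes\eta_1\otimes\eta_2\otimes\eta_3&\in\M\otimes H_\bj\otimes H_\bk\otimes H_\bl .
\end{align*}
Choose orthonormal bases $(f_\alpha)$ of $H_{l_0}$ and $(\tilde f_\beta)$ of $H_\bk$ with $\Delta f_\alpha=a_\alpha f_\alpha$ and $\Delta\tilde f_\beta=\tilde a_\beta\tilde f_\beta$. Set
\begin{align*}
X_\alpha&=\sum\la S\xi_2,f_\alpha\ra\,u\otimes\Delta^{1/s}|\xi_1\ra\la S\xi_3|,\\
Y_\beta&=\sum\la\tilde f_\beta,\eta_2\ra\,v\otimes|R_\bj\eta_1\ra\la S\eta_3|\Delta^{1/t}.
\end{align*}
By \eqref{cov},
$$[\zeta]_{(k_0,\bk),(l_0,\bl)}\Delta^{1/r}=\sum_{\alpha,\beta}a_\alpha^{1/t}\tilde a_\beta^{1/s}X_\alpha Y_\beta\otimes|\tilde f_\beta\ra\la f_\alpha| .$$
Since $S=\Delta^{-1/2}J$ and $\Delta J=J\Delta^{-1}$, we have
$$a_\alpha^{\frac12-\frac1s}\la S\xi_2,f_\alpha\ra=\la Jf_\alpha,\Delta^{1/s}\xi_2\ra,\qquad\tilde a_\beta^{\frac12-\frac1t}\la\tilde f_\beta,\eta_2\ra=\la S\eta_2,\Delta^{1/t}J\tilde f_\beta\ra .$$
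Up to the order of the tensor factors, the four matrices in Lemma \ref{holder} are therefore
\begin{align*}
\sum X_\alpha\otimes\la f_\alpha|&=[\xi]_{k_0,l_0+j}\Delta^{1/s}R_{j,l_0},\\
\sum a_\alpha^{\frac12-\frac1s}X_\alpha\otimes|Jf_\alpha\ra&=R^*_{k_0,l_0}[\xi]_{k_0+l_0,j}\Delta^{1/s},\\
\sum Y_\beta\otimes|\tilde f_\beta\ra&=(R_\bj\otimes1)T_{\bj,\bk}[\eta]_{\bj+\bk,\bl}\Delta^{1/t},\\
\sum\tilde a_\beta^{\frac12-\frac1t}Y_\beta\otimes\la J\tilde f_\beta|&=R_\bj[\eta]_{\bj,\bk+\bl}\Delta^{1/t}T^*_{\bl,\bk}.
\end{align*}
By \eqref{Rnorm} the first two have $L_s$ norm at most $b(k_0,l_0,j)$, and the last two have $L_t$ norm at most $b(\bj)\prod_ib(j_i,k_i,l_i)$. The product of these numbers is $\kappa(\bn,\bj)\,b(k_0,l_0)\,b(\bk;\bl)$. Now apply Lemma \ref{holder}.

ii) Let $\bl=\bn-\bj$ and $\theta=(1\otimes R_\bl)\zeta\in\M\otimes H_{d-j}\otimes H_{|\bl|}$. Then $R\theta=R\zeta$, and by \eqref{cov}
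$$\Op(\theta)\Delta^{1/r}=\big([\xi]_{d-j,j}\Delta^{1/s}\big)R_\bj\big([\eta]_{\bj,\bl}\Delta^{1/t}\big)(JR_\bl J)^* .$$
By the usual H\"older inequality its $L_r$ norm is at most $\kappa(\bn,\bj)b(\bl)$. It remains to note that $b(d-j,|\bl|)\,b(\bl)=b(d-j,\bl)$.
\end{proof}

\subsection{Comparison with one variable}
Take the parameter $|q|$, scalar coefficients and a unit vector $e$ with $Se=\Delta e=e$. Put $\omega_n=([n]!)^{-1/2}e^{\otimes n}$ and $\omega_\bn=\bigotimes_i\omega_{n_i}$, so that $h_n=W(\omega_n)$. In this model the constants above are attained:
\begin{equation}\label{model}
R\,\omega_\bn=b(\bn)\,\omega_{|\bn|},\qquad\omega_d\frown_\bj\omega_\bn=\kappa(\bn,\bj)\,\omega_{(d-j,\bn-\bj)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} i) and of the complementation]
The case $p=2$ is in section \ref{sub-norms}. Let $2<p<\infty$. The lower bound follows from \eqref{low1} by density. For the upper bound let $\|x\|_{\J_p}\le1$, and put $y_1=x$, $y_2=x^*x$, $y_3=xx^*x$, and so on. Then $\|y_m\|_{p/m}=\|x\|_p^m$. Moving the densities to the right and applying \eqref{product} repeatedly, we obtain
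\begin{equation}\label{expand}
y_a=\sum_\gamma q^{\iota(\gamma)}W(R\eta_\gamma)D^{a/p},\qquad\eta_\gamma\in\M\otimes H_{\bn_\gamma}.
\end{equation}
Here $\gamma=(\bj_2,\dots,\bj_a)$ records the successive contractions, and $\iota(\gamma)$ is the sum of the exponents in \eqref{product}. Each step replaces $\eta$ by $\xi\frown_\bj\Delta^{1/p}\eta$, where $\xi$ is the tensor of $x$ or of $x^*$. Let $w_\gamma$ be the product of the constants $\kappa$ met along $\gamma$. By \eqref{model} the same expansion in the model reads
$$h_d^a=\sum_\gamma|q|^{\iota(\gamma)}w_\gamma\,b(\bn_\gamma)\,h_{|\bn_\gamma|}.$$
By induction, Proposition \ref{contr} i) gives
\begin{equation}\label{induct}
\|\eta_\gamma\|_{(p/a)}\le w_\gamma\qquad\text{as long as }a\le p/2 .
\end{equation}
This applies to $a=m-1$. In the last step we use Proposition \ref{contr} ii) with $r=p/m\in(1,2]$, and get
$$\|Q_Ny_m\|_{\K_r}\le\sum_{\gamma:\,|\bn_\gamma|=N}|q|^{\iota(\gamma)}w_\gamma\,b(\bn_\gamma)=\la h_N,h_d^m\ra .$$
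Only $N\le md$ occurs. Hence by \eqref{low2} and H\"older's inequality,
$$\|x\|_p^m\le(md+2)^{\frac1r-\frac12}\Big(\sum_{N\le md}\la h_N,h_d^m\ra^r\Big)^{\frac1r}\le(md+2)^{\frac2r-1}\|h_d\|_{2m}^m .$$
This is the upper bound. Since $\frac2p-\frac1m<\frac1{m(m-1)}$ and $md+2\le(2d+2)^{m/2}$, we have $(md+2)^{\frac2p-\frac1m}\le\sqrt{2d+2}$. By hypercontractivity (\cite{Bi}), $\|h_d\|_{2m}\le(2m-1)^{d/2}\le(p+1)^{d/2}$.

Let $p=\infty$ and $|q|<1$, with $\M$ arbitrary. The matrices $[\xi]_{k,d-k}$ are compressions of $x=W(\xi)$, so $\|x\|_{\J_\infty}\le\|x\|_\infty$. By \eqref{block}, \eqref{Rnorm} and \eqref{model}, $\|\Pi_kx\Pi_l\|\le\la\omega_k,h_d\omega_l\ra\|x\|_{\J_\infty}$ for all $k,l$. The norm of a block matrix is at most the norm of the matrix of the norms of its blocks. Thus $\|x\|_\infty\le\|h_d\|_\infty\|x\|_{\J_\infty}$.

Finally, \eqref{low1} and the upper bound show that $Q_d$ has cb norm at most $\sqrt{d+2}\,B_p(d,q)$ on $L_p$ for $2\le p<\infty$. The case $1<p<2$ follows by duality.
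\end{proof}

For analytic polynomials many terms vanish, and the circular variable is a better model.

\begin{prop}\label{analytic}
If $x$ is analytic and $p=2m$ is an even integer, then $\|x\|_p\le\frac{\|c^d\|_p}{\|c^d\|_2}\|x\|_{\J_p}$.
\end{prop}

\begin{proof}
Let $\|x\|_{\J_p}\le1$. We compare \eqref{expand} for $a=m$ with the same expansion for $x^0=c^d/\|c^d\|_2$, whose tensors we call $\eta^0_\gamma$. Each tensor factor of $\eta_\gamma$ has a type. It consists of letters $e_i$ with $i>0$ if it comes from $x$, and with $i<0$ if it comes from $x^*$. If $\gamma$ contracts two factors of the same type, then $\eta_\gamma$ and $\eta^0_\gamma$ both vanish. Otherwise $\eta_\gamma^0$ is $w_\gamma$ times a tensor product of normalized powers of $e_{\pm1}$, and $\|\eta_\gamma\|_2\le w_\gamma$ by \eqref{induct}.

Iterating \eqref{bialg} gives
$$R^*_{\bn'}R_\bn=\sum_\nu q^{\iota(\nu)}\Big(\bigotimes_jR_{\nu_{\cdot j}}\Big)\Sigma\Big(\bigotimes_iR^*_{\nu_{i\cdot}}\Big).$$
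Here $\nu$ runs over the matrices of nonnegative integers with row sums $\bn$ and column sums $\bn'$, the unitary $\Sigma$ rearranges the factors $H_{\nu_{ij}}$, and $\iota(\nu)$ is a nonnegative integer independent of $q$. Consider the contribution of $\nu$ to $\la R\eta_{\gamma'},R\eta_\gamma\ra$, where neither $\gamma$ nor $\gamma'$ is of the vanishing kind. If $\nu_{ij}>0$ for two factors $i,j$ of different types, the contribution is zero both for $x$ and for $x^0$. Otherwise, by \eqref{Rnorm}, its modulus is at most
$$|q|^{\iota(\nu)}w_\gamma w_{\gamma'}\prod_ib(\nu_{i\cdot})\prod_jb(\nu_{\cdot j}),$$
which is exactly its value for $x^0$. Summing over $\gamma,\gamma',\nu$, we get $\|x\|_p^p=\|y_m\|_2^2\le\|x^0\|_p^p$.
\end{proof}

\section{The case $1\le p\le2$}\label{sec-small}

The upper bound in Theorem \ref{main} ii) is a special case of \eqref{low2}. By \eqref{dual} we also have $\|x\|_{\K_p}\le B_{p'}(d,q)\|x\|_p$. For fixed $|q|<1$ this constant is polynomial in $d$, because $\|h_d\|_\infty=O(d)$ (\cite{Bo}). However, it is unbounded as $(p,|q|)\to(1,1)$. To get a uniform bound we pass to a Rademacher chaos, for which the following inequality goes back to Haagerup and Pisier (\cite{HP}).

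Let $\eps_{a,i}$ ($1\le a\le d$, $1\le i\le n$) be independent signs, and write $\eps_{\und i}=\eps_{1,i_1}\cdots\eps_{d,i_d}$.

\begin{lem}\label{rad}
There is an absolute constant $C_0$ with the following property. For $1<p\le2$, every von Neumann algebra $\mathcal N$ and all $x_{\und i}\in L_p(\mathcal N)$, $z_{\und i}\in L_{p'}(\mathcal N)$,
$$\Big|\sum_{\und i}\tr(z_{\und i}^*x_{\und i})\Big|\le C_0^d\Big(\mathbb E\Big\|\sum_{\und i}\eps_{\und i}x_{\und i}\Big\|_p^p\Big)^{\frac1p}\max_{A\subseteq\{1,\dots,d\}}\Big\|\sum_{\und i}e_{\und i_A,\und i_{A^c}}\otimes z_{\und i}\Big\|_{p'} .$$
\end{lem}

\begin{proof}
Let $(s_i)$ be free semicircular variables. For any coefficient algebra, both $\|\sum u_i\otimes s_i\|_p$ and $(\mathbb E\|\sum\eps_iu_i\|_p^p)^{1/p}$ are equivalent to the row plus column norm of $(u_i)$. Also, $\|\sum u_i\otimes s_i\|_{p'}$ is equivalent to the maximum of the row and column norms. All these constants are absolute (\cite{LPP}, \cite[Theorem 6.1]{PX}, \cite{JPX}).

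Put $s_{\und i}=s_{i_1}\otimes\dots\otimes s_{i_d}$. The left side of the lemma is at most $\|\sum x_{\und i}\otimes s_{\und i}\|_p\|\sum z_{\und i}\otimes s_{\und i}\|_{p'}$. In the first factor replace the semicircular sequences by signs, one at a time. In the second apply the $L_{p'}$ estimate $d$ times.
\end{proof}

We now replace $\Hi$ by $\Hi\otimes\ell_2^{dn}$. The second factor has a real orthonormal basis $(f_{a,i})$, and $e_{\pm k}\otimes f_{a,i}$ has the weights of $e_{\pm k}$. For $A\subseteq\{1,\dots,d\}$ with $|A|=k$ and $\und i\in\{1,\dots,n\}^A$, let $F_{\und i}$ be the sum of the $k!$ tensor products of the vectors $f_{a,i_a}$, $a\in A$, in all possible orders. We write $\eta\odot F$ for $\eta\otimes F$ regarded as an element of $(\Hi\otimes\ell_2^{dn})^{\otimes k}$. Since $F_{\und i}$ is symmetric, $P_k(\eta\odot F_{\und i})=(P_k\eta)\odot F_{\und i}$. Thus, in the $q$-inner products,
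\begin{equation}\label{sym}
\la\eta\odot F_{\und i},\eta'\odot F_{\und i}\ra=k!\,\la\eta,\eta'\ra\qquad(\eta,\eta'\in H_k).
\end{equation}

\begin{lem}\label{clt}
Let $2<r<\infty$, $\zeta\in\M\otimes H_d$, $|A|=k$ and $l=d-k$. Put
$$Z_A=n^{-d/2}\sum_{\und i\in\{1,\dots,n\}^d}e_{\und i_A,\und i_{A^c}}\otimes W(\zeta\odot F_{\und i})D^{1/r}.$$
Then $\limsup_n\|Z_A\|_r\le\sqrt{k!\,l!}\;\|[\zeta]_{k,l}\Delta^{1/r}\|_r\le\sqrt{d!}\,\|\zeta\|_{(r)}$.
\end{lem}

\begin{proof}
The second inequality holds because $\qb dk\le\binom dk$. In the rest of the proof, implied constants may depend on everything except $n$. Note that $\Delta^{\pm1}$ are bounded on each particle space uniformly in $n$.

For $\eta\in H_k$ put
$$V(\eta)=n^{-k/2}\sum_{\und i\in\{1,\dots,n\}^A}e_{\und i,1}\otimes W(\eta\odot F_{\und i}),$$
and define $V'$ on $H_l$ in the same way with $A^c$. Let $\mathbf V$, $\mathbf V'$ be the rows formed by the values of $V$, $V'$ on orthonormal eigenbases of $\Delta$. Write $R^*_{k,l}\zeta=\sum u\otimes\zeta'\otimes\zeta''$ and $M=[\zeta]_{k,l}\Delta^{1/r}$, and set
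$$Z'=\sum u\otimes V(\zeta')V'(S\zeta'')^*D^{1/r}=\mathbf V(M\otimes D^{1/r})\mathbf V'^* .$$

First we show that $\|Z_A-Z'\|_r\to0$. For $v\in\Hi$ let
$$X_a(v)=n^{-1/2}\sum_iE_{a,i}\otimes W(v\otimes f_{a,i}),$$
where $E_{a,i}$ is $e_{i1}$ if $a\in A$ and $e_{1i}$ otherwise, placed in the $a$-th factor of $M_n^{\otimes d}$. By \eqref{Rnorm},
$$\Big\|\sum_i\ell(v\otimes f_{a,i})\ell(v\otimes f_{a,i})^*\Pi_N\Big\|\le N\|v\|^2 .$$
Hence, on each fixed particle space, $X_a(v)$ has norm $O(1)$. Up to $O(n^{-1/2})$ it equals its creation part if $a\in A$, and its annihilation part if $a\notin A$. For $a\in A$ and $a'\notin A$ the $q$-commutation relation therefore gives, on each particle space,
\begin{equation}\label{comm}
X_{a'}(v')X_a(v)=qX_a(v)X_{a'}(v')+O(n^{-1/2}).
\end{equation}

By linearity we may take $\zeta=u\otimes v_1\otimes\dots\otimes v_d$. The labels $f_{a,i}$ are orthogonal for different $a$, so
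$$Z_A=u\otimes\sum_{\pi\in S_d}X_{\pi(1)}(v_1)\cdots X_{\pi(d)}(v_d)D^{1/r}.$$
Using \eqref{comm}, move the factors in the positions $I=\pi^{-1}(A)$ to the left. This produces the coefficient $q^{i(I)}$, and by \eqref{split} the main terms add up to $Z'$. Thus $Z_A-Z'=ED^{1/r}$ is a Wick polynomial of degree $d$ with $\|\Pi_jE\Pi_{d-j}\|_\infty=O(n^{-1/2})$ for all $j$. Each product of the $X_a$ sends $\Om$ to a vector of $L_2$ norm $O(1)$. By \eqref{Rnorm} and \eqref{pairing} it follows that $\|\Pi_jE\Pi_{d-j}\|_2=O(1)$. Since $r>2$, we get $\|Z_A-Z'\|_{\J_r}\to0$. Theorem \ref{main} i) gives $\|Z_A-Z'\|_r\to0$.

Next we estimate $Z'$. Write $\mathbf V^*\mathbf V=k!(1+\Theta)$ and $\mathbf V'^*\mathbf V'=l!(1+\Theta')$. These are matrices of fixed size. Each entry $\theta$ of $\Theta$ or $\Theta'$ is a scalar polynomial of degree at most $2d$. It is an eigenoperator of the modular group, with an eigenvalue independent of $n$. By \eqref{sym} it is an average over $\und i$ of centered terms. Two such terms are orthogonal when their indices differ in every coordinate, so $\|\theta\Om\|^2=O(1/n)$. Apply Theorem \ref{main} i) to the homogeneous parts of $\theta$, and bound the Schatten $r$-norm by the Hilbert--Schmidt norm. This gives $\|\theta D^{1/r}\|_r\to0$. In particular, $\|V'(\eta)D^{1/2r}\|_{2r}=O(1)$ for fixed $\eta$.

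Put $Y=(M\otimes D^{1/r})\mathbf V'^*$. Then $Y^*\Theta Y$ is a sum of a fixed number of terms
$$u\otimes\big(V'(\eta)D^{1/2r}\big)\big(\theta D^{1/r}\big)\big(V'(\eta')D^{1/2r}\big)^*$$
with $u\in\M$ independent of $n$. By H\"older's inequality it tends to $0$ in $L_{r/2}$. Consequently
$$\|Z'\|_r^2=k!\,\|Y^*(1+\Theta)Y\|_{r/2}\le k!\,\|YY^*\|_{r/2}+o(1).$$
Finally, $YY^*=l!\,(M\otimes D^{1/r})(1+\Theta')(M^*\otimes D^{1/r})$ has $L_{r/2}$ norm at most $l!\,\|M\|_r^2+o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main} ii)]
Let $1<p<2$, $x=W(\xi)D^{1/p}$ and $\zeta\in\M\otimes H_d$. Put
$$x_{\und i}=W(\xi\odot F_{\und i})D^{1/p},\qquad z_{\und i}=W(\zeta\odot F_{\und i})D^{1/p'} .$$
For signs $\delta_a$ and $\eps_{a,i}$ consider the real unit vector $f=(dn)^{-1/2}\sum_{a,i}\delta_a\eps_{a,i}f_{a,i}$. The map $v\mapsto v\otimes f$ induces an embedding of $\Gamma$ which preserves the state and commutes with the modular groups. Hence $\|W(\xi\odot f^{\otimes d})D^{1/p}\|_p=\|x\|_p$. The average of $\delta_1\cdots\delta_d\,f^{\otimes d}$ over $\delta$ is $(dn)^{-d/2}\sum\eps_{\und i}F_{\und i}$. So for every choice of $\eps$,
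$$\Big\|\sum_{\und i}\eps_{\und i}x_{\und i}\Big\|_p\le(dn)^{d/2}\|x\|_p .$$
By \eqref{sym}, $\sum\tr(z_{\und i}^*x_{\und i})=n^dd!\,\la\zeta,\xi\ra$. Lemmas \ref{rad} and \ref{clt} give, as $n\to\infty$,
$$|\la\zeta,\xi\ra|\le C_0^d\Big(\frac{d^d}{d!}\Big)^{\frac12}\|x\|_p\|\zeta\|_{(p')}\le(C_0\sqrt e)^d\,\|W(\xi)D^{1/p}\|_p\,\|\zeta\|_{(p')} .$$
This inequality passes to $p=1$. Indeed, $\|\zeta\|_{(p')}\to\|\zeta\|_{(\infty)}$ as $p\to1$, and by interpolation
$$\|W(\xi)D^{1/p}\|_p\le\|W(\xi)D\|_1^{1-2/p'}\|W(\xi)D^{1/2}\|_2^{2/p'} .$$
We conclude by \eqref{dual}.
\end{proof}

\section{The best constants}\label{sec-best}

The examples of this section have $\lambda_i=\mu_i=1$, so that $\phi$ is a trace.

\begin{proof}[Proof of Theorem \ref{best}]
i) The upper bounds are Theorem \ref{main} i) and Proposition \ref{analytic}. For the lower bounds let $u_1,\dots,u_n$ be equal to $1$ if $q\ge0$, and anticommuting self-adjoint unitaries if $q<0$. We regard them in a matrix algebra $\M$ with normalized trace. Put $s_i=(g_i+g_i^*)/\sqrt2$ and
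$$x_n=([d]!\,n^d)^{-\frac12}\sum_{i_1,\dots,i_d\text{ distinct}}u_{i_1}\cdots u_{i_d}\otimes s_{i_1}\cdots s_{i_d}.$$
Define $x_n^+$ in the same way with $g_i$ in place of $s_i$.

The coefficients are symmetric or antisymmetric according to the sign of $q$. So $P_d$ acts on them as $[d]!$, and $P_k\otimes P_{d-k}$ acts as $[k]!\,[d-k]!$. The $k$-th term of the $\J_p$ norm is therefore $n^{-d/2}$ times the norm of an $n^k\times n^{d-k}$ matrix whose entries are unitaries or zero. Such a matrix has norm at most $n^{d/2}$ in $L_2$ and in $L_\infty$. Hence $\|x_n\|_{\J_p}\le1$ and $\|x_n^+\|_{\J_p}\le1$ for all $p\ge2$.

Expand $\|x_n\|_{2m}^{2m}$ by the $q$-Wick moment formula (\cite{BS, BKS}). It is a sum over the pairings $\pi$ of $2m$ blocks of $d$ points with no pair inside a block. Each pairing has weight $q^{\operatorname{cr}(\pi)}$, where $\operatorname{cr}$ counts crossings. There are $n^{md}+O(n^{md-1})$ choices of indices compatible with $\pi$, and all but $O(n^{md-1})$ of them give different indices to different pairs. For those, the trace of the product of the $u_i$ is $1$ if $q\ge0$ and $(-1)^{\operatorname{cr}(\pi)}$ if $q<0$. Thus
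$$\lim_n\|x_n\|_{2m}^{2m}=([d]!)^{-m}\sum_\pi|q|^{\operatorname{cr}(\pi)}=\|h_d\|_{2m}^{2m}.$$
For $x_n^+$ only the pairings which join each $g$ to a $g^*$ occur. Since $\|c^d\|_2^2=[d]!$, we get $\lim_n\|x_n^+\|_{2m}=\|c^d\|_{2m}/\|c^d\|_2$.

ii) Put $L=1/(1-|q|)\in[1,\infty]$. By Theorem \ref{main} i) and $\sqrt{2d+2}\le2^d$,
$$B_p^{2/d}\le4\min\{p+1,\|h_d\|_\infty^{2/d}\}.$$
If $L<\infty$, then $\|\ell(e)\|\le L^{1/2}$, and \eqref{wick} gives $\|h_d\|_\infty\le2^dL^{d/2}([d]!)^{-1/2}$. We have $[k]\ge\frac kd[d]$ for $k\le d$, and $[d]\ge\frac12\min(d,L)$. Therefore $([d]!)^{1/d}\ge\min(d,L)/2e$, and $\|h_d\|_\infty^{2/d}\le8e(1+L/d)$. This proves the upper estimate.

The examples in i) live in a probability space, so
$$B_p\ge B_p^+\ge\|c^d\|_{2m}/\|c^d\|_2\ge1$$
for every integer $1\le m\le p/2$. This suffices when $\min(p/2,L/d)<2$. Otherwise let $m$ be the integer part of $\min(p/2,L/d)$. Then $L\ge2$ and $md\le L$, so $|q|^{md}\ge1/4$. The moment $\|c^d\|_{2m}^{2m}$ is a sum over $(md)!$ pairings, each with at most $(md)^2/2$ crossings. Hence
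$$\|c^d\|_{2m}^{2m}\ge(md)!\,2^{-md}\ge(md/2e)^{md}.$$
Since $\|c^d\|_2^2\le d^d$, we obtain $(B_p^+)^{2/d}\ge m/2e$.
\end{proof}

\begin{rem}\label{rem-range}
Theorem \ref{main} ii) fails for $0<p<1$ and $d=2$, for every $q$. Let $v=n^{-1/2}\sum_ie_{i1}\otimes g_i$, where $M_n$ has its usual trace, and let
$$x=vv^*-\frac1n=\frac1n\sum_{i,j}e_{ij}\otimes W(e_i\otimes e_{-j}).$$
The matrix $\frac1n\sum e_{ij}\otimes|e_i\ra\la e_j|$ is a projection of rank one, so $\|x\|_{\K_p}\le\sqrt2$. The support of $vv^*$ has trace at most $1$, so $\|x\|_p^p\ge(n-1)n^{-p}\to\infty$.
\end{rem}

\begin{rem}
For each $1\le p<2$, a constant in the lower estimate of Theorem \ref{main} ii) which is independent of $q$ must be exponential in $d$. For $q=1$ the variable $c$ is a complex gaussian. By \eqref{dual}, $\|c^d\|_{\K_p}\ge\|c^d\|_2$. By Stirling's formula, $(\|c^d\|_2/\|c^d\|_p)^{1/d}\to\sqrt{2/p}>1$.
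\end{rem}

\begin{thebibliography}{99}

\bibitem{Av} S. Avsec, \emph{Strong solidity of the $q$-Gaussian algebras for all $-1<q<1$}, arXiv:1110.4918.

\bibitem{BLNH} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac and R. van Handel, \emph{Matrix chaos inequalities and chaos of combinatorial type}, arXiv:2412.18468.

\bibitem{Bi} P. Biane, \emph{Free hypercontractivity}, Comm. Math. Phys. 184 (1997), 457--474.

\bibitem{Bo} M. Bo\.zejko, \emph{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999), 203--220.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. 185 (1997), 129--154.

\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. 137 (1991), 519--531.

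\bibitem{Bu1} A. Buchholz, \emph{Operator Khintchine inequality in non-commutative probability}, Math. Ann. 319 (2001), 1--16.

\bibitem{Bu2} A. Buchholz, \emph{Optimal constants in Khintchine type inequalities for fermions, Rademachers and $q$-Gaussian operators}, Bull. Pol. Acad. Sci. Math. 53 (2005), 315--321.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010), 2125--2165.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

\bibitem{Hi} F. Hiai, \emph{$q$-deformed Araki--Woods algebras}, in: Operator algebras and mathematical physics, Theta, Bucharest, 2003, 169--202.

\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem{Ju} M. Junge, \emph{Operator spaces and Araki--Woods factors: a quantum probabilistic approach}, Int. Math. Res. Pap. (2006), arXiv:math/0504255.

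\bibitem{JL} M. Junge and H. H. Lee, \emph{$q$-Chaos}, Trans. Amer. Math. Soc. 363 (2011), 5223--5249.

\bibitem{JPX} M. Junge, J. Parcet and Q. Xu, \emph{Rosenthal type inequalities for free chaos}, Ann. Probab. 35 (2007), 1374--1437.

\bibitem{KM} T. Kemp and A. Miyagawa, \emph{The strong Haagerup inequality for $q$-circular systems}, arXiv:2409.03177.

\bibitem{Ko} H. Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. 56 (1984), 29--78.

\bibitem{LPP} F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991), 241--260.

\bibitem{Nou} A. Nou, \emph{Non injectivity of the $q$-deformed von Neumann algebra}, Math. Ann. 330 (2004), 17--38.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

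\bibitem{dlS} M. de la Salle, \emph{Strong Haagerup inequalities with operator coefficients}, J. Funct. Anal. 257 (2009), 3968--4002.

\bibitem{Sp} R. Speicher, \emph{A non-commutative central limit theorem}, Math. Z. 209 (1992), 55--66.

\bibitem{Wa} M. Wasilewski, \emph{A simple proof of the complete metric approximation property for $q$-Gaussian algebras}, arXiv:1907.00730.

\end{thebibliography}

\end{document}
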